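# Metrical Task Systems with a Deadline: Optimal Competitive Ratios and an Application to Pause and Resume

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an online player who must finish a job by a deadline $T$ while paying to move in a metric space. The price of work varies with time and location, and $\theta$ is the ratio between the price of work left to the deadline and the lowest possible price. Earlier algorithms for such problems restrict the switching cost, and their guarantees degrade to the trivial ratio of order $\theta$ as it grows. We remove this restriction and determine the optimal competitive ratio up to a constant factor. On the worst $n$-point metric, for $n\ge3$ and $T\ge 3n^2$, the optimal randomized ratio is
$$\Theta\Big(\min\Big\{\theta,\ \sqrt{\theta\,(\log^2 n+\log T)}\Big\}\Big).$$
For convex tasks in the worst $m$-dimensional norm, the same formula holds with $m$ in place of $\log^2 n$, and a deterministic algorithm attains it. Both algorithms follow a randomly perturbed work function. As an application, for $T\ge\theta$ the online pause and resume problem has randomized ratio $\Theta(\min\{\theta,\sqrt{\theta\log T}\})$ in the worst case over job lengths and switching costs.

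## 1 Introduction

This paper studies *metrical task systems with a deadline* (MTS-D) and its continuous counterpart, *convex function chasing with a deadline* (CFC-D). A player has a job of unit size. In each of $T$ steps, the player learns how much progress each state offers and at what cost, and then chooses a state, paying for the distance moved. Work never costs less than $L$ per unit, and work left to the deadline costs $U$ per unit. We write $\theta=U/L$.

The motivation is carbon-aware load shifting. A computation can be paused, rescaled or migrated to follow clean electricity, but every change has an overhead and the job must finish on time. Lechowicz et al. [LCZ+23] modeled the two-state case as the *online pause and resume problem* (OPR). Later papers treat fractional decisions [LCS+24a], weighted $\ell_1$ norms [LCS+24b] and $n$-point metrics [LCS+25].

The theoretical question behind this work is what it costs to face switching costs and a deadline together. Each is understood alone. The optimal ratio for online search with a deadline is $\Theta(\sqrt\theta)$ [EFKT01, LPS09]. For metrical task systems (MTS) on the worst $n$-point metric it is $\Theta(\log^2 n)$ [BCLL21, BCR23].

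The known results for the combination assume that one switch costs less than the largest possible saving in a *single time slot*. For general metrics the best bound we know is $O(\log n)\cdot\eta$ [LCS+25], where $\eta$ grows with the diameter and can be of order $\theta$ even under that assumption. The ratios in [LCZ+23, LCS+24b] also reach order $\theta$, which is achieved by ignoring prices altogether. These results do not cover migrations that pay off only over many slots.

**Contributions.** We give matching upper and lower bounds for both problems, with no assumption on the size of the switching costs.

**Algorithmic idea: perturbed work functions.** A threshold algorithm judges one slot at a time. We instead value progress at a fixed price, maintain the offline optimal profit of ending in each state, and play the state that maximizes this profit plus a random perturbation. The main technical step is a perturbation for arbitrary finite metrics whose maximizer is stable and whose slope is $O(\log^2 n+\log T)$ in expectation. A race between independent runs then lets the algorithm stop when its own job is finished.

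**Main results.** The optimal ratio is the geometric mean of $\theta$ and a parameter $R$, capped at $\theta$. Here $R\asymp\log^2 n+\log T$ for $n$-point metrics (Theorems 2 and 5), and $R\asymp m+\log T$ in dimension $m$ (Theorems 3 and 6). For polynomial horizons the metric bound is $O(\sqrt\theta\log n)$, whatever the distances are.

**Application.** Section 6 treats OPR and its multi-site version, with a hard deadline. For OPR with horizon polynomial in $\theta$, randomization lowers the worst-case ratio from $\Theta(\theta)$ to $\Theta(\sqrt{\theta\log\theta})$.

## 2 Problem Formulation and Preliminaries

### 2.1 Problem Formulation

The player knows a metric space $(X,d)$, an *off state* $o\in X$, a horizon $T$, and prices $0<L\le U$. At time $t$ a *task* is revealed. It consists of a progress function $w_t:X\to[0,1]$ and a service cost $c_t:X\to[0,\infty)$ with
$$c_t\ge L\,w_t,\qquad w_t(o)=c_t(o)=0 .$$
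The player then chooses $x_t\in X$. With $x_0=x_{T+1}=o$, the schedule $x$ has *progress* and *operating cost*
$$P(x)=\sum_{t=1}^T w_t(x_t),\qquad C(x)=\sum_{t=1}^T c_t(x_t)+\sum_{t=1}^{T+1}d(x_{t-1},x_t).$$
The objective is to minimize
$$C(x)+U\,(1-P(x))_+ . \tag{1}$$
The last term represents the compulsory phase of earlier models, in which the remaining work is done at a price of up to $U$. Section 6 converts it to a hard deadline for OPR and its multi-site version.

There are two variants.

* In **MTS-D**, $X$ has $n\ge2$ points and the tasks are arbitrary.
* In **CFC-D**, $X\subset\mathbb R^m$ is compact and convex, $o=0$, and $d$ comes from a norm. Each $c_t$ is convex, each $w_t$ is concave, and both are continuous. Concave progress models parallel jobs with diminishing returns, a direction raised in [LCZ+23].

**Competitive analysis.** An algorithm is $\alpha$-competitive if its expected objective is at most $\alpha\cdot\mathrm{OPT}$ on every input fixed in advance, where OPT is the minimum of (1). No additive constant is allowed. Since $\mathrm{OPT}\ge L$, staying at $o$ is $\theta$-competitive.

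### 2.2 Background: Tree Embeddings and Set Chasing

A *tree* on a finite set $X$ is a sequence of nested partitions, from $\{X\}$ at level $0$ to singletons at the last level. Level $j$ has a length $\ell_j=2^{-j}\ell_0$. The parts are the *nodes*, and a node may have a single child. Let $v_j(x)$ be the level-$j$ node containing $x$. For $x\ne y$, let $j(x,y)$ be the first level that separates them, and put $d_{\mathcal T}(x,y)=\ell_{j(x,y)}$.

**Fact A** [FRT04]. *There is an absolute constant $\kappa$ such that every $n$-point metric has a random tree with $d\le d_{\mathcal T}$ always and $\mathbb E\,d_{\mathcal T}(x,y)\le\kappa\ln n\cdot d(x,y)$ for all $x,y$.*

In *set chasing*, also called metrical service systems, each request is a nonempty set of points. The player must move into the set and pays only for movement.

**Fact B** [BCR23]. *For all large $n$ there is a connected graph with unit edge lengths and at most $n$ vertices on whose shortest-path metric set chasing has randomized competitive ratio $\Omega(\log^2 n)$, even if an additive constant is allowed.*

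## 3 The Perturbed Work Function (PWF) Algorithm

Both variants use a parameter $R\ge1$, an inflated metric $d'$, and the price
$$\lambda=\sqrt{ULR}.$$
The *gain* of task $t$ is $g_t=\lambda w_t-c_t$, which may have either sign. The *work function* is
$$W_0(x)=-d'(o,x),\qquad W_t(x)=\max_{y\in X}\{W_{t-1}(y)+g_t(y)-d'(y,x)\}. \tag{2}$$
Thus $W_t(x)$ is the largest gain, net of $d'$-movement, of a path that serves the first $t$ tasks and then goes to $x$.

A *perturbation* is a function $\xi:X\to\mathbb R$ with
$$|\xi(x)-\xi(y)|<d'(x,y)\quad\text{for all }x\ne y. \tag{3}$$
The *run* of $\xi$ plays a maximizer $x_t$ of $W_t+\xi$ at every time $t$, and never stops early. We write $P_t$ for its progress in steps $1,\dots,t$.

**The PWF-metric algorithm.** Let $b=\ln n$ and $\Lambda=\ln(1+nT)$. Draw a tree from Fact A, and set
$$d'=\Lambda d+8b\,d_{\mathcal T},\qquad R=\Lambda+8\kappa\ln^2 n ,$$
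so that $\mathbb E\,d'\le R\,d$. For a non-root node $v$, let $\pi_v=|v|/|\mathrm{parent}(v)|$ and $\gamma_v=\ln(1/\pi_v)$. The $\gamma_v$ sum to $b$ along every root-to-leaf path.

**Definition 1 (Metric perturbation).** Given the tree, draw the following independently:

1. a uniform *center* $Z\in X$;
2. a *slope* $A\in[0,\Lambda]$ with density proportional to $e^{-s}$;
3. for each level $j\ge1$, a *bonus* $B_j\in[b,2b]$ with density proportional to $e^{-s}$;
4. for each internal node, one *favored* child, where child $v$ has probability $\pi_v$;
5. for each $v$ with $\pi_v<1$, a value $E_v\in[0,b]$ with density proportional to $e^{-\gamma_v s/b}$.

If $Z\notin v$, then $j(y,Z)$ is the same for all $y\in v$, and we denote it by $j(v,Z)$. Call $v$ *plain* if $Z\notin v$ and $v$ is not favored. Define
$$N_v=\begin{cases}4b&\text{if } Z\in v,\\ B_{j(v,Z)}&\text{if } Z\notin v\text{ and }v\text{ is favored},\\ E_v&\text{if } v\text{ is plain},\end{cases}\qquad\quad \xi(y)=-A\,d(Z,y)+\sum_{j\ge1}\ell_jN_{v_j(y)} .$$

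We call the two terms of $\xi$ its *cone part* and *tree part*. Condition (3) holds because $0\le N_v\le4b$ and $\sum_{i\ge j}\ell_i<2\ell_j$.

> **Algorithm 1: PWF-metric**
>
> 1. Discard all states at distance more than $\lambda$ from $o$. If only $o$ remains, stay there.
> 2. Start one run with *handicap* $H=0$. Start a further run with handicap $H$ for each point $H$ of a rate-one Poisson process on $(0,T]$. Each run has its own independent tree and perturbation on the remaining states.
> 3. When task $t$ arrives, advance all runs. The *leader* is the run with the largest *score* $P_t-H$, with ties going to the smaller handicap. Play the leader's state.
> 4. Once the progress actually collected reaches $1$, return to $o$ and stay there.

Step 1 can only decrease the number of states, so $\mathbb E\,d'\le Rd$ remains valid.

**The PWF-convex algorithm.** Set $R=2\ln(1+2^mT)$ and $d'=Rd$. Use linear perturbations $x\mapsto\langle\xi,x\rangle$, where $\xi$ has density
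$$f(\xi)\ \propto\ \big(e^{-\|\xi\|_*}-e^{-R}\big)_+$$
and $\|\cdot\|_*$ is the dual norm. The algorithm plays the mean $\bar x_t=\mathbb E\,x_t$ of the runs until its progress reaches $1$, and then returns to $o$. This is a smoothed form of Sellke's functional Steiner point [Sel20].

### Designing the Perturbation

The perturbation has two roles. Its slope must be bounded, so that a run collects nearly as much progress as any cheap offline schedule. It must also make the maximizer stable: given that $x$ wins, it should usually beat each $y$ by a margin of order $d(x,y)$.

Exponential variables give stability, since shifting one changes its density only slightly. Bounded slope requires truncating them, and a variable at its upper limit cannot be shifted. Definition 1 provides a stronger alternative for such variables. A plain node at its limit would do better as a favored node. A point whose bonus is at its limit would do better as the center. Only the slope $A$ has no alternative, so only $A$ needs a range of order $\log(nT)$. Since $A$ multiplies the true metric, the term $\log T$ is not multiplied by the distortion of the tree.

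The race addresses a separate difficulty. Stability bounds expected movement by expected progress at each *fixed* time, whereas the algorithm stops at a time that depends on its perturbation. With the Poisson runs, the probability of not having stopped decays exponentially in the expected progress.

## 4 Main Results

All implied constants are absolute. We begin with the upper bounds.

**Theorem 2.** *On every $n$-point metric space, PWF-metric is $O\big(\sqrt{\theta(\log^2n+\log T)}\big)$-competitive for MTS-D.*

**Theorem 3.** *In every $m$-dimensional normed space, PWF-convex is a deterministic $15\sqrt{2\theta\ln(1+2^mT)}$-competitive algorithm for CFC-D. This ratio is $O\big(\sqrt{\theta(m+\log T)}\big)$.*

Both algorithms need only an upper bound on $T$.

Theorem 2 concerns a job that occupies one state at a time. In the *divisible* version, the player and OPT choose probability vectors on $X$. Progress and service cost are then linear, and movement is the earthmover distance.

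**Corollary 4.** *The bound of Theorem 2 is achieved by a deterministic algorithm for divisible MTS-D.*

The next two theorems show that the better of PWF and staying at $o$ is optimal up to a constant factor.

**Theorem 5.** *Let $n\ge3$, $T\ge3n^2$ and $0<L\le U$. There is an $n$-point metric on which every randomized algorithm for MTS-D has competitive ratio $\Omega\big(\min\{\theta,\sqrt{\theta(\log^2n+\log T)}\}\big)$.*

**Theorem 6.** *Let $m\ge1$, $T\ge\max\{m,16\}$ and $0<L\le U$. There is a convex set $X\subset\ell_\infty^m$ on which every randomized algorithm for CFC-D has competitive ratio $\Omega\big(\min\{\theta,\sqrt{\theta(m+\log T)}\}\big)$.*

The lower bounds in [LCS+24b, LCS+25] grow to order $\theta$ with the switching cost. They place no bound on the horizon, so they do not conflict with our upper bounds. In our model, with $n$ or $m$ fixed, forcing a randomized ratio of order $\theta$ takes $e^{\Omega(\theta)}$ steps. For small switching costs, the earlier threshold algorithms have the advantage that their ratios do not depend on $T$.

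## 5 Proofs

Section 5.1 proves Theorem 2 and Corollary 4. Section 5.2 gives the argument shared by all the lower bounds. Theorem 3 is proved in Appendix A, and the hard inputs are constructed in Appendix B.

### 5.1 Competitive Results for PWF-metric

The first lemma applies to both variants. Let $Y_t=\max_x\{W_t(x)+\xi(x)\}-\xi(o)$. Let $C'(y)$ be the operating cost of a schedule $y$ with $d'$ in place of $d$.

**Lemma 7.** *Every run has $x_0=o$ and satisfies the following for all $t\le T$.*

*(a) Its service cost in steps $1,\dots,t$ is at most $\lambda P_t$.*

*(b) $P_T\ge P(y)-C'(y)/\lambda$ for every schedule $y$.*

*(c) $\sum_{s\le t}|Y_s-Y_{s-1}|\le2\lambda P_t$.*

*(d) $\sum_{s\le t}|W_s(x)-W_{s-1}(x)|\le2\lambda t$ for every $x$.*

*Proof.* By (3), $x_0=o$ and $Y_0=0$. Staying at $o$ is free, so $W_t\ge W_0$ and $Y_t\ge W_t(o)\ge0$.

Let $y$ attain the maximum in (2) for $x=x_t$. Then
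$$W_t(y)\ge W_{t-1}(y)+g_t(y)=W_t(x_t)+d'(y,x_t).$$
If $y\ne x_t$, this and (3) contradict the choice of $x_t$. Hence $W_t(x_t)=W_{t-1}(x_t)+g_t(x_t)$, and so
$$Y_t-Y_{t-1}\le\lambda w_t(x_t)-c_t(x_t). \tag{4}$$
Summing (4) and using $Y_t\ge0$ gives (a). Summing (4) also gives $\lambda P_T\ge Y_T\ge W_T(o)\ge\lambda P(y)-C'(y)$ for every schedule $y$, which is (b).

If a sequence ends no lower than it starts, its total variation is at most twice the sum of its increases. With (4), this gives (c). It also gives (d), because $W_{s-1}$ is $1$-Lipschitz for $d'$ and $g_s\le\lambda$, so $W_s\le W_{s-1}+\lambda$. ∎

The next lemma is the core of the analysis. In it and in Lemma 9, the tree is fixed and the randomness is that of Definition 1.

**Lemma 8 (Stability).** *Fix $x\in X$ and $h:X\setminus\{x\}\to\mathbb R$. Let $\mathcal E_\varepsilon$ be the event that*
$$\xi(x)-\xi(y)\ge h(y)+\varepsilon\,d(x,y)\quad\text{for all }y\ne x .$$
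*For $0<\varepsilon\le1/100$,*
$$\Pr(\mathcal E_0)-\Pr(\mathcal E_\varepsilon)\le\varepsilon\Big(16\Pr(\mathcal E_0)+\frac2{nT}\Big).$$

*Proof.* Call $\xi(x)-\xi(y)$ the *margin* over $y$. When $Z\ne x$, write $j_0=j(x,Z)$. Consider the following *shift*, which leaves $Z$ and the favored children unchanged:

* add $\varepsilon$ to $A$;
* if $Z\ne x$, add $2\varepsilon$ to $B_{j_0}$;
* add $4\varepsilon$ to $E_v$ for every plain node $v$ containing $x$.

*Step 1: the shift raises the margin over each $y$ by at least $\varepsilon d(x,y)$.*

If $Z=x$, the cone part gives exactly this. Suppose $Z\ne x$, and let $j=j(x,y)$. At each level $i\ge j_0$, the value $N_{v_i(x)}$ rises by $2\varepsilon$ if that node is favored and by $4\varepsilon$ if it is plain. A node not containing $x$ changes only if it is favored and uses the bonus $B_{j_0}$, in which case it rises by $2\varepsilon$.

If $j<j_0$, then $j(y,Z)=j\ne j_0$, so the nodes of $y$ at levels $i\ge j$ do not change. The tree part of the margin therefore rises by at least $2\varepsilon\ell_{j_0}\ge2\varepsilon d(x,Z)$. The cone part changes by
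$$\varepsilon\big(d(Z,y)-d(Z,x)\big)\ge\varepsilon\big(d(x,y)-2d(x,Z)\big).$$
The sum is at least $\varepsilon d(x,y)$.

If $j\ge j_0$, then at each level $i>j$ the node of $x$ rises at least as much as the node of $y$. At level $j$ the two nodes are siblings, so at most one is favored. Hence the node of $x$ rises by at least $2\varepsilon$ more than the node of $y$. The tree part gains at least $2\varepsilon\ell_j\ge2\varepsilon d(x,y)$, and the cone part loses at most $\varepsilon d(x,y)$.

*Step 2: unblocked outcomes.*

Call an outcome *blocked* if the shift takes some variable out of its range. Given $Z$ and the favored children, the shift is a translation. On unblocked outcomes it multiplies the density by at least
$$\exp\Big(-\varepsilon-2\varepsilon-4\varepsilon\sum_{v\ni x}\gamma_v/b\Big)=e^{-7\varepsilon}.$$
By Step 1 it maps the unblocked part of $\mathcal E_0$ into $\mathcal E_\varepsilon$. Therefore
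$$\Pr(\mathcal E_0)-\Pr(\mathcal E_\varepsilon)\le7\varepsilon\Pr(\mathcal E_0)+\Pr(\mathcal E_0\cap\text{blocked}). \tag{5}$$

*Step 3: blocking by a plain node.*

Fix $v\ni x$ with $\pi_v<1$, and take an outcome in $\mathcal E_0$ in which $v$ is plain. Make $v$ the favored child of its parent, and change $E_v$ arbitrarily. Then $N_v$ goes from at most $b$ to at least $b$. The value of the previously favored sibling does not increase, and no other value changes. So no margin decreases, and the outcome stays in $\mathcal E_0$.

By independence, the probability that $\mathcal E_0$ holds and $E_v$ blocks is thus at most
$$(1-\pi_v)\,\Pr(E_v>b-4\varepsilon)\,\Pr(\mathcal E_0\mid v\text{ favored}).$$
The middle factor equals $(e^{4\varepsilon\gamma_v/b}-1)\,\pi_v/(1-\pi_v)$, and the last is at most $\Pr(\mathcal E_0)/\pi_v$. The product is at most $(e^{4\varepsilon\gamma_v/b}-1)\Pr(\mathcal E_0)$. Since $\sum_{v\ni x}\gamma_v/b=1$, convexity bounds the sum over $v$ by $(e^{4\varepsilon}-1)\Pr(\mathcal E_0)$.

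*Step 4: blocking by the bonus.*

Take an outcome in $\mathcal E_0$ with $Z=z\ne x$, and let $j_0=j(x,z)$. Move the center to $x$, and change $B_{j_0}$ arbitrarily. We claim that no margin decreases. For the cone part this is the triangle inequality $d(z,y)-d(z,x)\le d(x,y)$. For the tree part, let $j=j(x,y)$ and consider any level $i\ge j$.

* If $j<j_0$, then $j(y,z)=j(y,x)=j$, so $N_{v_i(y)}$ is unchanged. Meanwhile $N_{v_i(x)}$ becomes the largest possible value, $4b$.
* If $j\ge j_0$, then $z\notin v_i(x)$, so $N_{v_i(x)}-N_{v_i(y)}$ was at most $2b$. Afterwards it is at least $4b-2b$.

This proves the claim. It follows that, for all $z\ne x$ and $s$,
$$\Pr(\mathcal E_0\mid Z=z,\ B_{j(x,z)}=s)\le\Pr(\mathcal E_0\mid Z=x)\le n\Pr(\mathcal E_0).$$
Each bonus exceeds $2b-2\varepsilon$ with probability $(e^{2\varepsilon}-1)/(n-1)$. So the probability that $\mathcal E_0$ holds and the bonus blocks is at most $2(e^{2\varepsilon}-1)\Pr(\mathcal E_0)$.

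*Step 5: blocking by the slope.*

This has probability $(e^\varepsilon-1)/(e^\Lambda-1)\le2\varepsilon/(nT)$.

Insert the three bounds in (5). The lemma follows because $7\varepsilon+(e^{4\varepsilon}-1)+2(e^{2\varepsilon}-1)\le16\varepsilon$ for $\varepsilon\le1/100$. ∎

For $W:X\to\mathbb R$, let $x(W)$ be a maximizer of $W+\xi$ and let $Y(W)$ be the maximum.

**Lemma 9 (Movement).** *For fixed $W$ and $W'$, the maximizers are almost surely unique, and*
$$\mathbb E\,d\big(x(W),x(W')\big)\le16\,\mathbb E\,|Y(W)-Y(W')|+\frac2{nT}\,\|W-W'\|_1 .$$

*Proof.* Fix $x$. Let $y$ maximize $W+\xi$ over $X\setminus\{x\}$, and put $\Gamma=(W+\xi)(y)-(W+\xi)(x)$. For real $s$, apply Lemma 8 with $h=W-W(x)-s$. Then $\mathcal E_0=\{\Gamma\le s\}$, and $\mathcal E_\varepsilon$ implies $\Gamma+\varepsilon d(x,y)\le s$. Hence
$$\Pr\big(\Gamma\le s<\Gamma+\varepsilon d(x,y)\big)\le\varepsilon\Big(16\Pr(\Gamma\le s)+\frac2{nT}\Big). \tag{6}$$
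Taking $s=0$ and $\varepsilon\to0$ shows that ties have probability zero.

Suppose first that $W'=W+a\mathbf 1_x$ with $a>0$. Almost surely, the maximizer moves exactly when $0<\Gamma<a$, and then it moves from $y$ to $x$. Integrate (6) over $s\in[0,a]$, divide by $\varepsilon$, and let $\varepsilon\to0$. Fatou's lemma gives
$$\mathbb E\big[d(x,y)\mathbf 1\{0<\Gamma<a\}\big]\le16\int_0^a\Pr(\Gamma\le s)\,ds+\frac{2a}{nT}.$$
The integral equals $\mathbb E[Y(W')-Y(W)]$, which proves this case.

In general, let $W^+=\max\{W,W'\}$ pointwise. Raise $W$ to $W^+$ one coordinate at a time, do the same for $W'$, and add the resulting bounds. Since $Y(W^+)=\max\{Y(W),Y(W')\}$, the increases of $Y$ sum to $|Y(W)-Y(W')|$. The increases of the coordinates sum to $\|W-W'\|_1$. ∎

Given the tree, the functions $W_t$ do not depend on $\xi$. We may therefore apply Lemma 9 to each pair $W_{s-1},W_s$ and use Lemma 7(c) and (d). With $\bar P_t=\mathbb E P_t$, the expected movement of a run up to time $t$ is at most $32\lambda\bar P_t+4\lambda$. Let $z_s$ be a run's expected service and movement cost in step $s$. Adding Lemma 7(a) gives
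$$\sum_{s\le t}z_s\le33\lambda\bar P_t+4\lambda\qquad\text{for every }t. \tag{7}$$

**Lemma 10 (Race).** *Algorithm 1 has expected operating cost at most $600\lambda$. Its progress is always at least $\min\{1,P_T\}$, where $P_T$ is the progress of the run with handicap $0$.*

*Proof.* Let $Q_t$ be the top score at time $t$. It is nondecreasing, and $Q_0=0$. The leader at time $t$ makes progress at least $Q_t-Q_{t-1}$ in that step. So until the algorithm stops, its progress is at least $Q_t$. This proves the second claim.

It also shows that step $t$ is played only if no Poisson run has score at least $1$ at time $t-1$. The number of such runs is Poisson with mean $\mathbb E(P_{t-1}-1)_+$. The probability that there is none is therefore at most
$$q_t=e^{1-\bar P_{t-1}}.$$

In step $t$ the algorithm pays at most the leader's own cost for that step, plus $2\lambda$ if the leader changes. To sum over Poisson runs we use the Mecke formula [LP17, Theorem 4.1]. It evaluates such a sum in expectation by adding one independent run and integrating over its handicap $H$.

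*Leaders' costs.* The run with handicap $0$ is independent of the Poisson runs, so it contributes at most $z_tq_t$ in step $t$. A Poisson run is followed in step $t$ only if $P_t-H\ge0$, $P_{t-1}-H<1$, and no other Poisson run had score at least $1$ at time $t-1$. The first two conditions confine $H$ to an interval of length at most $2$. So these runs contribute at most $2z_tq_t$.

*Changes of leader.* Suppose a Poisson run takes the lead at time $t$, and let $Q'$ be the top score of the other runs at time $t-1$. Then $P_{t-1}-H\le Q'\le P_t-H$. This confines $H$ to an interval of length $P_t-P_{t-1}$. So the probability that step $t$ is played and has such a change is at most $(\bar P_t-\bar P_{t-1})q_t$. The run with handicap $0$ leads initially, so changes back to it at most double the total count.

*Summation.* If $y_t\ge0$ and $\sum_{s\le t}y_s\le a_0+a_1\bar P_t$ for all $t$, with $a_0,a_1\ge0$, then
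$$\sum_ty_tq_t=e\int_0^\infty e^{-u}\!\!\sum_{t:\,\bar P_{t-1}\le u}\!\!y_t\;du\le e\int_0^\infty e^{-u}\big(a_0+a_1(u+1)\big)\,du=e\,(a_0+2a_1).$$
By (7), the leaders' costs total at most $3e\cdot70\lambda$ in expectation. The expected number of changes is at most $4e$, at a cost of $2\lambda$ each. The return to $o$ costs at most $\lambda$. The sum is $(218e+1)\lambda<600\lambda$. ∎

It remains to balance the operating cost against the unfinished work.

**Lemma 11.** *Suppose an algorithm has expected operating cost at most $K\lambda$, and that its progress $P$ satisfies*
$$\mathbb E\,(1-P)_+\le(1-P(y))_++R\,C(y)/\lambda \tag{8}$$
*for every schedule $y$. Then it is $(K+1)\sqrt{\theta R}$-competitive.*

*Proof.* We have $\lambda=L\sqrt{\theta R}\le\sqrt{\theta R}\cdot\mathrm{OPT}$ and $UR/\lambda=\sqrt{\theta R}\ge1$. Take $y$ optimal, multiply (8) by $U$, and add $K\lambda$. ∎

*Proof of Theorem 2.* If $y$ visits a discarded state, then $C(y)\ge\lambda$ and (8) is trivial. Otherwise, Lemmas 10 and 7(b) give $(1-P)_+\le(1-P(y))_++C'(y)/\lambda$ in every outcome. Since $\mathbb E\,C'(y)\le R\,C(y)$, this gives (8). By Lemmas 10 and 11, the ratio is at most $601\sqrt{\theta R}$. ∎

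*Proof of Corollary 4.* Discard no states. Play the law of the state $x_t$ of a single run until $\bar P_t\ge1$, and then return to $o$. At the last step played, $\bar P_t<2$. By (7) the cost so far is at most $70\lambda$, and the return at most doubles it.

By gluing optimal couplings, any divisible schedule is the sequence of marginals of a random ordinary schedule with the same expected progress and operating cost. Averaging Lemma 7(b) gives $\bar P_T\ge P(y)-R\,C(y)/\lambda$ for every divisible $y$. This implies (8), and Lemma 11 applies. ∎

### 5.2 Lower Bound Analysis

Each lower bound begins with a random sequence on which progress is much more expensive online than offline. A player who makes progress there is then shown a cheap ending. A player who does not is left to pay $U$.

A random task sequence $\sigma$ of fixed length less than $T$ is a *$(D,\rho)$-hard prefix* if it has the following properties. In (H1) and (H2), $C$ and $P$ refer to $\sigma$ followed by a return to $o$.

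* **(H1)** Every deterministic online algorithm has $\mathbb E\,C\ge\rho\,\mathbb E\,P$.
* **(H2)** With probability at least $1/4$, some schedule has $P\ge1$ and $C\le10D$.
* **(H3)** The sequence can be completed by a *cheap ending*, which makes $\mathrm{OPT}\le3L$. It can also be completed by an *expensive ending*, in which all work not done during $\sigma$ costs $U$ per unit.

For $K>0$, put $D_K=\max\{L,\sqrt{UL/K}\}$.

**Lemma 12.** *If a $(D,\rho)$-hard prefix exists, every randomized algorithm has ratio*
$$\alpha\ge\min\Big\{\frac{U}{20D},\ \frac{\rho}{24L}\Big\}.$$
*If moreover $D_K/2\le D\le D_K$ and $\rho\ge\frac12\min\{KD,U\}$, then $\alpha=\Omega(\min\{\theta,\sqrt{\theta K}\})$.*

*Proof.* Suppose $\alpha<U/(20D)$. Fix $\sigma$ as in (H2), and append the expensive ending. The algorithm's progress $P$ during $\sigma$ satisfies $U\,\mathbb E(1-P)_+\le10\alpha D<U/2$, so $\mathbb E P\ge1/2$. Averaging over all $\sigma$ gives $\mathbb EP\ge1/8$, and (H1) gives $\mathbb E\,C\ge\rho/8$.

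The algorithm behaves in the same way on $\sigma$ when the cheap ending follows. By the triangle inequality its total cost is then at least $C$. Hence $\rho/8\le3\alpha L$. The last statement follows by substituting $D_K$. ∎

Appendix B constructs hard prefixes with $K$ of order $\log T$, $\log^2n$ and $m$. The first uses independent prices, which contain long cheap stretches that can only be recognized in hindsight. The second is a reduction from set chasing. The third uses random faces of a cube.

## 6 Application: Pause and Resume with a Hard Deadline

Consider a job that needs exactly $k\le T$ slots and may run at several sites. The states form an arbitrary $n$-point metric and are of two kinds. *Idle* states, including $o$, always have $w_t=c_t=0$. *Active* states have $w_t=1/k$ and $c_t\in[L/k,U/k]$. The player and the offline optimum must both be active in exactly $k$ steps.

With one idle and one active state, this is the minimization version of OPR, with all costs divided by $k$. We write $\beta$ for the distance between the two states.

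**Theorem 13.** *The multi-site problem with a hard deadline has a randomized $O\big(\sqrt{\theta(\log^2n+\log T)}\big)$-competitive algorithm that meets the deadline in every outcome.*

*Proof.* Let $x$ be the schedule of PWF-metric, which is active at most $k$ times. Follow $x$ until the first step at which it is idle and being idle would make the deadline infeasible. At that step, move to an active state $a$ nearest to $o$. Afterwards, play $x_t$ whenever it is active, and otherwise stay in place.

The new schedule has exactly $k$ active steps, including all those of $x$. Its extra service cost is thus at most $U(1-P(x))$. Its route is a shortcut of the closed route of $x$, with $a$ inserted once after some state $x_s$. The insertion costs at most
$$2d(x_s,a)\le2d(x_s,o)+2d(o,a)\le C(x)+2d(o,a).$$
The hard-deadline optimum is at least $2d(o,a)$, and at least the optimum of (1). A ratio $\alpha$ for (1) therefore becomes at most $2\alpha+1$. ∎

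**Theorem 14.** *Consider OPR in the worst case over $k$ and $\beta$. If $T\ge\max\{\theta,16\}$, the optimal randomized ratio is $\Theta(\min\{\theta,\sqrt{\theta\log T}\})$. If $T\ge6\theta^2$, the optimal deterministic ratio is $\Theta(\theta)$.*

The upper bounds follow from Theorem 13 and from running the job immediately, which is $\theta$-competitive. The lower bounds are in Appendix B.4. The deterministic one is a version of the argument in [LCZ+23], included for comparison.

## 7 Related Work

**Online search with switching costs.** Our price $\lambda$ generalizes the geometric-mean threshold of El-Yaniv et al. [EFKT01]. The closest results to ours are [LCZ+23, LCS+24a, LCS+24b, LCS+25], which use threshold and pseudo-cost algorithms. The last three also incorporate predictions, which we do not consider. Collecting a quota of work with few switches appears earlier in the "picking a winner" problem of Awerbuch et al. [AAFL96], which has neither prices nor a general metric.

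**Metrical task systems and convex chasing.** MTS is due to Borodin, Linial and Saks [BLS92]. The $O(\log^2n)$ algorithms of [BCLL21, CL19] use mirror descent on random trees and assume nonnegative costs. Pricing progress produces gains of both signs, and our lower bounds show that a dependence on $T$ is then unavoidable. Our rates $\gamma_v$, based on relative subtree sizes, are inspired by Coester and Lee [CL19]. Convex chasing was introduced by Friedman and Linial [FL93], and Steiner points give ratios linear in the dimension [AGGT20, Sel20]. Appendix A adapts Sellke's argument, using a truncation of the $K$-norm density of Hardt and Talwar [HT10].

**Perturbed leaders.** Following a perturbed optimum is a standard method in online learning [KV05]. Lemma 8 is a stability property of the kind used in differential privacy, a connection developed by Abernethy et al. [AJL+19]. Logarithmic dependence on the horizon also appears in strongly adaptive regret with switching costs [DM19]. To our knowledge, the perturbation of Definition 1 and the race of Lemma 10 are new.

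## 8 Conclusion

We have determined, up to constant factors, the worst-case cost of combining a deadline with arbitrary switching costs in finite metrics and in normed spaces. With randomization or convexity, and a horizon that is not exponentially long, the dependence on price fluctuation remains $\sqrt\theta$.

Several questions remain. The constant in Theorem 2 is large, and we have not evaluated the algorithms on carbon traces. The $\log^2n$ lower bound uses time-varying progress, so the multi-site problem of Section 6 may be easier for some parameters. It would also be useful to treat several jobs with shared capacity, and to add predictions.

## Appendix A. Competitive Analysis of PWF-convex: Proof of Theorem 3

Let $\mathcal B=\{\xi:\|\xi\|_*<R\}$. Every $\xi\in\mathcal B$ satisfies (3), so Lemma 7 applies to its run.

The function $Y_t(\xi)=\max_x\{W_t(x)+\langle\xi,x\rangle\}$ is convex and Lipschitz. For almost every $\xi$ it is differentiable, and then the maximizer is unique and equals $\nabla Y_t(\xi)$. The density $f$ is Lipschitz with compact support. Integration by parts gives
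$$\bar x_t-\bar x_{t-1}=-\int(Y_t-Y_{t-1})\,\nabla f\,d\xi .$$

Let $N$ be the normalizing constant of $f$. The gradient of $\|\cdot\|_*$ has norm at most $1$, so almost everywhere
$$\|\nabla f\|\le f+\frac{e^{-R}}N\,\mathbf 1_{\mathcal B}.$$
On $\frac12\mathcal B$ we have $Nf\ge e^{-R/2}-e^{-R}=2^mTe^{-R}$. Hence $N\ge Te^{-R}\operatorname{vol}(\mathcal B)$, and the second term has integral at most $1/T$. Lemma 7(c) and $P_t\le T$ now give
$$\sum_{s\le t}\|\bar x_s-\bar x_{s-1}\|\le2\lambda\,\mathbb EP_t+2\lambda .$$

By Jensen's inequality, the algorithm's progress through step $t$ is at least $\mathbb EP_t$. By Jensen's inequality and Lemma 7(a), its service cost is at most $\lambda\,\mathbb EP_t$. At the last step played its progress is below $2$, so $\mathbb EP_t<2$. Service therefore costs at most $2\lambda$, movement at most $6\lambda$, and the return at most $6\lambda$.

If the algorithm does not finish, Lemma 7(b) shows that its progress is at least $\mathbb EP_T\ge P(y)-R\,C(y)/\lambda$ for every $y$. Thus (8) holds, and Lemma 11 with $K=14$ gives the ratio $15\sqrt{\theta R}$. ∎

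## Appendix B. Proofs of Lower Bound Results

### B.1 A Hard Prefix from Independent Prices

Let $T\ge16$ and $r=\lfloor\frac14\log_2T\rfloor$. Take an integer $q\ge1$ and a number $\beta\ge L$, and put $k=qr$ and $D=q\beta$. Suppose each state has a *load* $z\in[0,1]$, with load $0$ at $o$. Suppose also that changing the load by $\delta$ costs at least $\beta|\delta|$, and that some state of load $1$ is at distance $\beta$ from $o$.

The prefix has $k2^r$ steps. It sets $w_t=z/k$ and $c_t=p_tz/k$, where the prices $p_t$ are independent and uniform in $\{L,U\}$.

Given the first $t$ steps, we have $p_{t+1}=U$ with probability $1/2$. In that case step $t+1$ costs at least
$$\beta|z_{t+1}-z_t|+Uz_{t+1}/k\ge\min\{\beta,U/k\}\,z_t .$$
The return to $o$ pays for the last step in the same way. So (H1) holds with $\rho=\frac12\min\{rD,U\}$.

Cut the prefix into $q2^r$ blocks of length $r$. The number of blocks with all prices equal to $L$ is binomial with integer mean $q$, so it is at least $q$ with probability at least $1/2$. Working at full load in $q$ such blocks finishes the job at cost at most $L+2q\beta\le3D$. This gives (H2).

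### B.2 Proof of Theorem 5 (MTS-D Lower Bound)

Each metric below consists of a *core* and at least two further states, one of which is $o$. These further states bring the total to $n$. They are at mutual distance $L$ and have $w_t=c_t=0$ during the prefix. The cheap ending offers progress $1$ at cost $L$ in one of them other than $o$. The expensive ending consists of zero tasks. So (H3) holds.

**The horizon term.** Let the core be a single state of load $1$, at distance $D_r$ from all others, which have load $0$. Use Appendix B.1 with $q=1$ and $\beta=D_r$. The prefix has length $r2^r\le\sqrt T<T$. Lemma 12 gives the bound $\Omega(\min\{\theta,\sqrt{\theta\log T}\})$.

This proves the theorem for bounded $n$. For large $n$, it remains to construct a hard prefix with $K=\Omega(\log^2n)$.

**Step 1: a short hard distribution for set chasing.** Let $M$ be the graph metric from Fact B, with $n_0\le n-2$ points and diameter $\Delta<n_0$. Put $T_0=3n_0^2<T$. Call a sequence of $T_0$ requests *admissible* if some path of length at most $2\Delta$, with any starting point, serves it. Shorter sequences are padded with the request $M$.

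Consider the finite zero-sum game in which the adversary picks an admissible sequence, and the player picks a starting point and an online strategy and pays for movement. Let $V$ be its value. We claim that
$$K:=V/\Delta=\Omega(\log^2n). \tag{9}$$

To prove this, we build a set chasing algorithm from the player's optimal mixed strategy. The algorithm works in phases. Within a phase it maintains
$$\omega_0=0,\qquad\omega_t(x)=\min_{y\in S_t}\{\omega_{t-1}(y)+d(y,x)\},$$
where $S_t$ is the request. The phase ends once $\min\omega_t>\Delta$, at which time $\min\omega_t\le2\Delta$. The functions $\omega_t$ are integer-valued, $1$-Lipschitz, nondecreasing in $t$, and at most $3\Delta$. So they change at most $3\Delta n_0\le T_0$ times in a phase.

The *support* of $\omega_t$ is the set of $y$ with $\omega_t(y)<\omega_t(y')+d(y',y)$ for all $y'\ne y$. It lies in $S_t$, and $\omega_t(x)$ is the minimum of $\omega_t(y)+d(y,x)$ over $y$ in the support. Since $\omega_t=\omega_{t-1}$ on $S_t$, replacing $S_t$ by the support leaves $\omega_t$ unchanged.

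Whenever $\omega$ changes, pass its new support to the mixed strategy and move as instructed. When $\omega$ does not change, the current position is still in the support and so serves the request. The sequence passed on is admissible. A phase therefore costs at most $V+\Delta$ in expectation, including the move to the starting point. Each complete phase costs the offline optimum more than $\Delta$. The algorithm is thus $(V/\Delta+1)$-competitive, and Fact B gives (9).

**Step 2: defining progress.** Rescale $M$ to have diameter $D=D_K$, so that $V=KD$. We may assume $V\ge4D$. Draw $S_1,\dots,S_{T_0}$ from the adversary's optimal distribution.

Given the first $t$ requests, let $v_t(x)$ be the least expected remaining cost of an online strategy starting at $x$. Let $V_t=\min_xv_t(x)$. Writing $\mathbb E_{t-1}$ for expectation given the first $t-1$ requests,
$$v_{t-1}(x)=\mathbb E_{t-1}\min_{y\in S_t}\{d(x,y)+v_t(y)\}. \tag{10}$$
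Each $v_t$ is $1$-Lipschitz, so the minimum in (10) lies between $V_t$ and $V_t+2D$. Hence
$$a_t:=V_{t-1}-\mathbb E_{t-1}V_t\in[0,2D].$$
We have $V_0=V$ and $V_{T_0}=0$. Also $V_t\le V$, because a padded suffix of an admissible sequence is admissible.

The process $V_t+\sum_{s\le t}a_s$ is a martingale. Stop it when $\sum_{s\le t}a_s$ first reaches $V/2$, or at $T_0$, and let $p$ be the probability of the first alternative. The stopped value is at most $V+V/2+2D\le2V$ in the first case and at most $V/2$ in the second. Thus $V\le2Vp+(1-p)V/2$, and $p\ge1/3$.

Take $M$ as the core, with every other state at distance $2D$ from each of its points. On $S_t$, set $w_t=2a_t/V\le1$ and $c_t=Lw_t$. On $M\setminus S_t$, set $w_t=0$ and $c_t=4D$.

With probability $p$, an offline schedule can enter $M$, follow a serving path until its progress reaches $1$, and leave. This costs at most $6D+2L\le8D$, which gives (H2).

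**Step 3: the online cost.** We may assume that the algorithm never plays a state of $M\setminus S_t$, since playing $o$ instead adds at most $4D$ to its movement. Define $\varphi_t=v_t(x_t)-V_t\ge0$ if $x_t\in M$, and $\varphi_t=0$ otherwise. We claim that
$$\mathbb E_{t-1}\big[d(x_{t-1},x_t)+\varphi_t-\varphi_{t-1}\big]\ge a_t\,\mathbb E_{t-1}\mathbf 1\{x_t\in M\}. \tag{11}$$
If $x_{t-1}\notin M$, this holds because entering $M$ costs $2D\ge a_t$. If $x_{t-1}\in M$, then whether the algorithm stays in $M$ or leaves,
$$d(x_{t-1},x_t)+\varphi_t+V_t\ge\min_{y\in S_t}\{d(x_{t-1},y)+v_t(y)\}.$$
Taking expectations and using (10) shows that the left side of (11) is at least $a_t$.

Sum (11) over $t$, and note that $\varphi_0=\varphi_{T_0}=0$. This gives (H1) with $\rho=V/2=KD/2$. Lemma 12 yields the bound $\Omega(\min\{\theta,\sqrt{\theta\log^2n}\})$. The larger of this and the horizon bound proves the theorem. ∎

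### B.3 Proof of Theorem 6 (CFC-D Lower Bound)

For $D\ge L$, let $X=\{x\in\ell_\infty^m:|x_i|\le x_1\le D\text{ for all }i\}$. In this subsection, subscripts on $x$ denote coordinates. The cheap ending has one task with $c(x)=x_1$ and $w(x)=\min\{1,x_1/L\}$. Playing $Le_1$ there finishes the job at total cost $3L$. The expensive ending consists of zero tasks. So (H3) holds.

For the horizon term, use Appendix B.1 with load $x_1/D$, $q=1$ and $\beta=D=D_r$.

For the dimension term, let $m\ge2$, $K=2(m-1)/3$ and $D=D_K$. We adapt the cube construction of [FL93]. For $i=2,\dots,m$, draw an independent uniform sign $s_i$ and present the linear task
$$w(x)=\frac{x_1}{(m-1)D},\qquad c(x)=Lw(x)+(x_1-s_ix_i).$$
Staying at $D(1,s_2,\dots,s_m)$ finishes the job at cost $L+2D$, which gives (H2).

Suppose an algorithm responds to this task by moving from $x$ to $x'$. Since $x$ is independent of $s_i$,
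$$\mathbb E\,x'_1\le\mathbb E\big[x_1-s_ix_i+\|x'-x\|_\infty\big]\le\mathbb E\big[x'_1-s_ix'_i+3\|x'-x\|_\infty\big].$$
The right side is at most three times the expected cost of the step. Hence (H1) holds with $\rho=(m-1)D/3=KD/2$. Apply Lemma 12 to both prefixes and take the larger bound. ∎

### B.4 Proof of Theorem 14 (OPR Lower Bounds)

Take $\beta=L$. The cheap ending has all prices equal to $L$, and the expensive ending has all prices equal to $U$. They satisfy (H3) whenever at least $k$ slots remain. The proof of Lemma 12 then applies unchanged to the hard deadline.

*Randomized algorithms.* Use Appendix B.1 with $q=\lfloor D_r/L\rfloor$. Then $D_r/2\le D\le D_r$ and $q\le\sqrt\theta\le\sqrt T$. The prefix and $k$ further slots take $qr(2^r+1)\le q4^r\le T$ steps. Lemma 12 with $K=r$ gives $\Omega(\min\{\theta,\sqrt{\theta\log T}\})$.

*Deterministic algorithms.* Let $k=\lceil\theta\rceil$, so that $k^2+k\le T$. For $k^2$ slots, present price $U$ if the algorithm was active in the previous slot, and price $L$ otherwise. Each active slot costs at least $U/k$, through either its price or a switch.

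If the algorithm is active in at least $k/2$ of these slots, append the cheap ending. Otherwise, one of the $k$ consecutive blocks of length $k$ has all prices equal to $L$, and we append the expensive ending. In both cases the algorithm pays at least $U/2$ and $\mathrm{OPT}\le3L$. Its ratio is therefore at least $\theta/6$. ∎
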